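\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\e}{\epsilon}
\newcommand{\f}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\mc}{\mathcal}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\spd}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Minkowski type problems via Schauder's theorem]{Minkowski type problems in the sphere via Schauder's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 53C42, 52A55, 47H10}
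\keywords{Minkowski problem, prescribed curvature, polar sets, fixed point theorem}

\begin{abstract}
We give a short proof of Gerhardt's existence theorem for invariant, strictly convex hypersurfaces of $S^{n+1}$ with $F=f(\nu)$. The solution is obtained from one application of Schauder's fixed point theorem. The class $(K)$ hypothesis can be weakened to concavity.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Minkowski's problem asks for a closed convex hypersurface of $\R^{n+1}$ whose Gau{\ss} curvature is a given function of the normal; see Cheng and Yau \cite{CY} for the smooth case. Guan and Guan \cite{GG} treated the other elementary symmetric functions of the principal curvatures, for data invariant under a group without fixed points.

Gerhardt \cite{Ge} solved the corresponding problem in $S^{n+1}$. There the exterior normals $\nu$ of a closed, strictly convex hypersurface $M$, regarded as unit vectors of $\R^{n+2}$, form a second such hypersurface, the polar $M^*$. Prescribing a curvature function $F$ on $M$ amounts to prescribing its inverse
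\begin{equation}
\tilde F(\ka_1,\dots,\ka_n)=1/F(\ka_1^{-1},\dots,\ka_n^{-1})
\end{equation}
on $M^*$. We write $\Gamma_+\subset\R^n$ for the open positive cone, $\mc H(x_0)$ for the open hemisphere centered at $x_0$, and $\hat M$ for the convex body bounded by $M$.

\begin{assumption}\label{A}
The group $G\subset O(n+2)$ fixes $x_0\in S^{n+1}$, and no point of the equator $\partial\mc H(x_0)$ is fixed by all of $G$. The function $f\in C^5(S^{n+1})$ is positive and $G$-invariant.
\end{assumption}

Our purpose is a simpler proof of the main result of \cite{Ge}, its Theorem~0.2.

\begin{thm}[Gerhardt]\label{main}
Suppose that Assumption~\ref{A} holds, that $F\in C^5(\Gamma_+)$ is symmetric, positively homogeneous and monotone, and that $\tilde F$ belongs to the class $(K)$. Then there are closed, strictly convex, $G$-invariant hypersurfaces $M$ and $M^*$, polar to each other and of class $C^{4,\al}$ for all $0<\al<1$, with
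\begin{equation}\label{dual}
F|_M=f(\nu),\qquad \tilde F|_{M^*}=1/f.
\end{equation}
Their convex bodies satisfy
\begin{equation}\label{position}
-x_0\in\operatorname{int}\hat M,\quad \hat M\Subset\mc H(-x_0),\qquad
x_0\in\operatorname{int}\hat M^*,\quad \hat M^*\Subset\mc H(x_0).
\end{equation}
\end{thm}

The proof in \cite{Ge} first develops the theory of polar hypersurfaces. It derives the lower order bounds from stereographic projection, the Steiner point and an estimate of Cheng and Yau. It then classifies the solutions for constant $f$ and concludes by a parity argument based on the Sard--Smale theorem. We know of no other proof in this generality. Related Euclidean problems are likewise solved by a uniqueness theorem and a mapping degree \cite{GG,GZ,Xi}, and a general degree for immersed hypersurfaces is constructed in \cite{RS}. For the Gau{\ss} curvature, Guang, Li and Wang \cite{GLW} removed the symmetry assumption by a variational method.

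We describe both hypersurfaces by one convex function $u$ on $\R^{n+1}$, homogeneous of degree~$1$. Polarity then becomes the Legendre transform, and all lower order bounds are contained in the sharp and elementary inequality
\begin{equation}\label{sharp}
\min\ka_i\le u\le\abs{Du}\le\max\ka_i\qquad\text{on }S^n.
\end{equation}
Because no constant is lost in \eqref{sharp}, the curvature estimate also shows that $u$ is close to $1$, with a rate, when the prescribed function is close to $1$. After a rescaling, this makes Schauder's fixed point theorem applicable. We need no classification of solutions, no regular values and no degree.

Several ingredients are borrowed. The maximum principle computation leading to \eqref{key} is that of \cite[Sections 3 and 5]{Ge}, and goes back to Hilbert. Reducing spherical to Euclidean polarity by central projection is classical. Behind \eqref{sharp} is Blaschke's rolling theorem, in the form that a ball is a Minkowski summand \cite[Section 3.2]{Sc}; for a Euclidean relative with $G=\{\pm I\}$ see \cite[Lemma 2.1]{Xi}. Making a fully nonlinear equation quasilinear by applying a second order operator is taken from Li \cite{Li}. Finally, our cutoff and rescaling are modelled on the usual proofs of the Leray--Schauder principle \cite[Section 11.4]{GT} and of the index formula.

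Section~\ref{S1} normalizes the problem and lists the standard results we quote. Polarity is treated in Section~\ref{S2}, the a priori estimates in Sections~\ref{S3} and~\ref{S4}, and the fixed point argument in Section~\ref{S5}. The barrier result \cite[Theorem 0.4]{Ge}, which is deduced there by polarity from an earlier existence theorem, is not our subject.

\begin{rem}
The inequality \eqref{K} defining the class $(K)$ is used only to show that the power of $\tilde F$ which is homogeneous of degree $1$ is concave. Theorem~\ref{main} therefore remains true with this concavity in place of \eqref{K}. Curvature estimates for such functions appear in \cite{Ge2}, but they presuppose lower order bounds, whereas here the curvature has to be estimated first.
\end{rem}

\section{Notations and definitions}\label{S1}

We write $\R^{n+2}=\R^{n+1}\times\R$ with $x_0=(0,1)$. Thus $G$ is a subgroup of $O(n+1)$ which fixes no nonzero vector of $\R^{n+1}$; \emph{invariant} always refers to this group. The metric of $S^n$ is $\s$, the covariant derivatives of a function $u$ on $S^n$ are $\nabla u=(u_i)$, $\nabla^2u=(u_{ij})$, etc., and $\abs u_k$, $\abs u_{k,\al}$ are its $C^k$ and $C^{k,\al}$ norms. We fix $0<\al<1$. Strictly convex means that all principal curvatures are positive.

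A symmetric function on $\Gamma_+$ is also regarded as a function of positive definite matrices $(h_{ij})$, and upper indices denote derivatives with respect to $h_{ij}$. By Ball's theorem \cite{Ba} this preserves local $C^{k,\al}$ regularity, so our curvature functions are at least $C^4$ in the matrix. At a diagonal matrix, $F^{ij}$ is diagonal with entries $F_i=\partial F/\partial\ka_i$.

\begin{definition}
The class $(K)$ consists of the symmetric functions $\Phi\in C^{2,\al}(\Gamma_+)\cap C^0(\bar\Gamma_+)$, homogeneous of positive degree, such that $\Phi_i>0$ in $\Gamma_+$, $\Phi=0$ on $\partial\Gamma_+$, and
\begin{equation}\label{K}
(\log\Phi)^{ij,kl}\eta_{ij}\eta_{kl}\le-(\log\Phi)^{ik}(h^{-1})^{jl}\eta_{ij}\eta_{kl}
\end{equation}
for all symmetric matrices $\eta$.
\end{definition}

Let $d$ be the degree of $\tilde F$ and $c=\tilde F(1,\dots,1)$. Set
\begin{equation}
\Phi=(\tilde F/c)^{1/d},\qquad \psi=(cf)^{-1/d}.
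\end{equation}
Then $\Phi\in(K)$ has degree $1$, $\Phi(1,\dots,1)=1$, $\Phi_i(1,\dots,1)=\frac1n$, and the second equation in \eqref{dual} reads $\Phi=\psi$. We consider it as the case $t=1$ of
\begin{equation}\label{Et}
\Phi(\ka)=\psi_t(x),\qquad \psi_t=1+t^2(\psi-1),\quad 0\le t\le1.
\end{equation}
The $\psi_t$ lie between two positive constants. Unless stated otherwise, constants $C$ depend only on $n$, $\al$, $\Phi$ and $\psi$.

\begin{lem}
$\Phi$ is a concave function of the matrix. For $\ka\in\Gamma_+$ and every positive definite matrix $\eta$,
\begin{equation}\label{support}
\Phi(\eta)\le\sum_i\Phi_i(\ka)\eta_{ii}.
\end{equation}
In particular, $\sum_i\Phi_i\ge1$ and $\Phi(\ka)\le\frac1n\sum_i\ka_i$.
\end{lem}

\begin{proof}
At $\operatorname{diag}(\ka)$, and for symmetric $\eta$, \eqref{K} gives
\[
\Phi^{ij,kl}\eta_{ij}\eta_{kl}\le\Phi^{-1}\Big(\sum_i\Phi_i\eta_{ii}\Big)^2-\sum_i\Phi_i\ka_i^{-1}\eta_{ii}^2.
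\]
This is nonpositive by the Cauchy--Schwarz inequality and Euler's relation $\Phi=\sum_i\Phi_i\ka_i$. Hence $\Phi$ lies below its tangent planes, which is \eqref{support}. The last two claims are the cases $\eta=I$ and $\ka=(1,\dots,1)$.
\end{proof}

We use the following standard results.
\begin{enumerate}
\item[(a)] \emph{Linear theory} \cite[Chapter 6]{GT}. If $a^{ij}\in C^{0,\al}$ is a positive definite tensor on $S^n$, then $\f\mapsto a^{ij}\f_{ij}-\f$ is an isomorphism $C^{2,\al}\to C^{0,\al}$. Its inverse is bounded in terms of the ellipticity constant and $\abs{a^{ij}}_{0,\al}$. For smooth coefficients it is also an isomorphism $C^{4,\al}\to C^{2,\al}$. We also use the interior Schauder estimates and the interpolation inequality $\abs\f_4\le\delta\abs\f_{4,\al}+C_\delta\abs\f_0$, $\delta>0$.
\item[(b)] \emph{The Evans--Krylov estimate} \cite[Theorem 17.14]{GT}. For a second order equation of class $C^2$ which is uniformly elliptic and concave in the Hessian, a $C^2$ bound for a $C^4$ solution implies an interior $C^{2,\beta}$ bound for some $\beta>0$.
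\item[(c)] \emph{Schauder's fixed point theorem} \cite[Corollary 11.2]{GT}. A continuous map of a Banach space into itself with relatively compact image has a fixed point.
\end{enumerate}

\section{Polar sets}\label{S2}

We call $u\in C^2(S^n)$ \emph{admissible} if
\begin{equation}
u>0\qquad\text{and}\qquad b(u):=\nabla^2u+u\s>0.
\end{equation}
Extend $u$ to $\R^{n+1}$, positively homogeneous of degree $1$, and let $D$ be the Euclidean derivative. At $\xi\in S^n$ we have $Du=\nabla u+u\xi$, while $D^2u$ annihilates $\xi$ and equals $b(u)$ on $\xi^\perp$. So an admissible $u$ is convex on lines missing the origin and, by continuity, on $\R^{n+1}$. Its epigraph is a convex cone, which cuts out the convex body
\begin{equation}\label{body}
\hat M(u)=\{(z,s)\in S^{n+1}: s\ge u(z)\}\Subset\mc H(x_0),\qquad x_0\in\operatorname{int}\hat M(u).
\end{equation}
The boundary $M(u)$ and its exterior normal are parametrized over $S^n$ by
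\begin{equation}\label{param}
x=x_u=\frac{(\xi,u)}v,\quad \nu=\frac{(Du,-1)}w,\qquad v^2=1+u^2,\quad w^2=1+\abs{Du}^2.
\end{equation}
Differentiating, we find the metric and the second fundamental form,
\[
g_{ij}=\spd{x_i}{x_j}=v^{-2}(\s_{ij}+v^{-2}u_iu_j),\qquad h_{ij}=\spd{x_i}{\nu_j}=\frac{b_{ij}(u)}{vw}.
\]
Thus $M(u)$ is strictly convex, and its principal curvatures $\ka_i$ are the eigenvalues of $b(u)$ with respect to $\hat g=vwg$. Since $w^2=v^2+\abs{\nabla u}^2$,
\begin{equation}\label{ghat}
\s\le\hat g\le(w/v)^3\s\le(1+\abs{\nabla u}^2)^{3/2}\s.
\end{equation}

Two convex hypersurfaces are \emph{polar} if the convex body of each consists of the unit vectors having nonpositive scalar product with all points of the other body. Let $\rho(z,s)=(z,-s)$ and
\[
u^*(y)=\max\{\spd yz: u(z)\le1\}.
\]
If $u$ is invariant, so is $u^*$.

\begin{lem}\label{polar}
Let $u\in C^{4,\al}(S^n)$ be admissible. Then $u^*$ is admissible and of class $C^{4,\al}$, and $u^*(Du)=1$. The polar of $M(u)$ is $\rho M(u^*)$, and $\nu$ maps $S^n$ diffeomorphically onto it. At $\nu(\xi)$ it has exterior normal $x(\xi)$ and principal curvatures $\ka_i(\xi)^{-1}$.
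\end{lem}

\begin{proof}
The Hessian of $U=\frac12u^2$ is $uD^2u+Du\otimes Du$. Hence a positive $u$ is admissible exactly when $D^2U>0$ away from the origin. By homogeneity $U$ is then uniformly convex, so $DU$ is a $C^{3,\al}$ diffeomorphism of $\R^{n+1}\setminus\{0\}$. Its inverse is the gradient of the Legendre transform
\[
U^*(y)=\max_z\big(\spd yz-U(z)\big)=\tfrac12u^*(y)^2.
\]
Therefore $u^*$ is $C^{4,\al}$ and admissible. The identities $U^*(DU)=\spd z{DU}-U=U$ and $DU^*(DU)=z$ become
\[
u^*(Du(\xi))=1,\qquad Du^*(Du(\xi))=\xi/u(\xi).
\]
The map $\xi\mapsto\xi^*=Du/\abs{Du}$ is the diffeomorphism of $S^n$ induced by $DU$. By these identities and \eqref{param}, the position and normal of $M(u^*)$ at $\xi^*$ are $\rho\nu(\xi)$ and $\rho x(\xi)$. So position and normal are interchanged on $\rho M(u^*)$, and the Weingarten equation $\nu_i=h_i^kx_k$ shows that the curvatures are inverted.

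Finally, $(y,-r)$ has nonpositive scalar product with the epigraph of $u$ if and only if $r\ge u^*(y)$. Together with $u^{**}=u$, this proves polarity.
\end{proof}

\section{Curvature estimates}\label{S3}

\begin{thm}\label{curv}
There are constants $0<\e<\frac12$ and $C$ such that, whenever $u\in C^{4,\al}(S^n)$ is admissible and $M(u)$ solves \eqref{Et} for some $t\in[0,1]$,
\begin{equation}
\ka_i\ge2\e,\qquad\abs{\ka_i-1}\le Ct^2\qquad\text{for all }i.
\end{equation}
\end{thm}

\begin{proof}
Let $\lam$ be the maximum of the principal curvatures over $M(u)$, attained at $\bar x$. Choose an orthonormal basis of principal directions at $\bar x$ with $\ka_n=\lam$, and extend it by parallel transport along the geodesics of $M(u)$ issuing from $\bar x$. Then $h_{nn}$ has a maximum at $\bar x$. By \eqref{support}, the function $\sum_i\Phi_i(\ka(\bar x))h_{ii}-\psi_t$ is nonnegative, and it vanishes at $\bar x$. Denoting covariant derivatives on $M(u)$ by a semicolon, we get at $\bar x$
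\[
h_{nn;ii}\le0,\qquad \sum_i\Phi_ih_{ii;nn}\ge t^2\psi_{;nn}\ge-Ct^2(1+\lam),
\]
because $\psi_{;nn}$ differs from the ambient second derivative by $-\lam\,\partial_\nu\psi$. The Codazzi equation, the Ricci identity and the Gau{\ss} equation give
\[
h_{nn;ii}-h_{ii;nn}=(\lam-\ka_i)(1+\lam\ka_i).
\]
Hence, at $\bar x$,
\begin{equation}\label{key}
\lam\sum_i\Phi_i-\psi_t\le\sum_i\Phi_i(\lam-\ka_i)(1+\lam\ka_i)\le Ct^2(1+\lam).
\end{equation}
The first inequality holds because its left side equals $\sum_i\Phi_i(\lam-\ka_i)$, a sum of nonnegative terms.

Suppose that $\lam\to\infty$ along a sequence of solutions, and let $\ka^k\in\Gamma_+$ be the curvatures at the corresponding points $\bar x$. By \eqref{key} the $\Phi_i(\ka^k)$ are bounded, so we may assume $\Phi_i(\ka^k)\to p_i\ge0$. If $p_i>0$, then $\ka_i^k$ is bounded, since $\Phi_i\ka_i\le\psi_t$. The $i$-th term of the middle sum in \eqref{key} then bounds $\lam\ka_i^k$, so $\ka_i^k\to0$. On the other hand, passing to the limit in \eqref{support} gives $\Phi(\mu)\le\sum_ip_i\mu_i$ for every $\mu\in\Gamma_+$. Taking $\mu=\ka^k$ we obtain $\Phi(\ka^k)\to0$, which contradicts \eqref{Et}.

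Thus $\lam\le C$. As $\Phi$ is continuous on $\bar\Gamma_+$ and vanishes on $\partial\Gamma_+$, the lower bound $\ka_i\ge2\e$ follows. Moreover, \eqref{key} and $\sum_i\Phi_i\ge1$ now yield $\lam\le1+Ct^2$. Since $\sum_i\ka_i\ge n\Phi$, at every point we also have $\ka_i\ge n\psi_t-(n-1)\lam\ge1-Ct^2$.
\end{proof}

\section{Lower order bounds}\label{S4}

\begin{lem}\label{lower}
Let $u\in C^{4,\al}(S^n)$ be admissible and invariant, and suppose that $0<k_1\le\ka_i\le k_2$ on $M(u)$. Then, on $S^n$,
\begin{equation}
b(u)\ge k_1\s,\qquad k_1\le u\le\abs{Du}\le k_2.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{ghat}, $b(u)\ge k_1\hat g\ge k_1\s$. Hence the homogeneous function $\chi(z)=u(z)-k_1\abs z$ is convex. If it were negative somewhere, the closed, convex, invariant set $\{\chi\le-1\}$ would be nonempty, and its unique point nearest to the origin would be a nonzero vector fixed by $G$. So $u(z)\ge k_1\abs z$.

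The curvatures of $M(u^*)$ are at least $1/k_2$. Applying the same argument to $u^*$ gives $1=u^*(Du)\ge\abs{Du}/k_2$.
\end{proof}

In a $\s$-orthonormal frame, equation \eqref{Et} for $M(u)$ takes the form
\begin{equation}\label{pde}
\mc F(u):=\Phi\big(\hat g^{-1/2}\,b(u)\,\hat g^{-1/2}\big)=\psi_t(x_u).
\end{equation}
Since $\hat g$ involves only $u$ and $\nabla u$, it is elliptic and concave in $\nabla^2u$.

\begin{cor}\label{apriori}
Every admissible, invariant solution $u\in C^{4,\al}(S^n)$ of \eqref{pde} satisfies
\begin{equation}
u\ge2\e,\qquad b(u)\ge2\e\s,\qquad\abs{u-1}_0\le Ct^2,\qquad\abs u_4\le C.
\end{equation}
\end{cor}

\begin{proof}
Theorem~\ref{curv} and Lemma~\ref{lower} give the first three estimates and $\abs{Du}\le C$. By \eqref{ghat}, also $b(u)\le C\s$. Thus $\abs u_2\le C$ and the equation is uniformly elliptic. The Evans--Krylov estimate bounds $\abs u_{2,\beta}$, and Schauder estimates for the once and twice differentiated equation bound $\abs u_4$.
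\end{proof}

\section{Existence of a solution}\label{S5}

Let $E$ be the Banach space of invariant functions in $C^4(S^n)$, and let
\[
\Omega=\{u\in E: u\ge\e,\ b(u)\ge\e\s\}.
\]
This set is convex and contains the constant $1$. We look for solutions of \eqref{pde} in the form $u=1+t\f$.

\begin{lem}\label{T}
There is a continuous map $T$ from $\{(\f,t)\in E\times[0,1]:1+t\f\in\Omega\}$ to the invariant functions in $C^{4,\al}(S^n)$ with the following properties, where $u=1+t\f$.
\begin{enumerate}
\item[(i)] $T(\f,0)=0$.
\item[(ii)] If $T(\f,t)=\f$, then $u$ solves \eqref{pde}.
\item[(iii)] If $\abs u_4\le N$, then $\abs{T(\f,t)}_{4,\al}\le C(N)(1+\abs\f_4)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{ghat}, $\hat g=\s+O(\abs{\nabla u}^2)$. So $\mc F(1)=1$, and the linearization of $\mc F$ at $1$ is $A=\frac1n\Delta+1$. For $u\in\Omega$ put
\[
L_u=a^{ij}\nabla_i\nabla_j-1,\qquad a^{ij}=\frac{\partial\mc F}{\partial u_{ij}}(u);\qquad\text{thus }L_1=\tfrac1n\Delta-1.
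\]
The isomorphism $L_u:C^{2,\al}\to C^{0,\al}$ commutes with $G$, so it restricts to an isomorphism of the invariant subspaces. The kernel of $A=L_1+2$ consists of the linear functions, of which only $0$ is invariant. By the Fredholm alternative, $A:C^{4,\al}\to C^{2,\al}$ also restricts to an isomorphism of the invariant subspaces.

Consider
\begin{equation}\label{Q}
Q(u)=L_uA(u-1)-L_1(\mc F(u)-1).
\end{equation}
It vanishes at $u=1$, and so does its linearization $L_1A-L_1A$. Fourth derivatives of $u$ enter only through $\frac1na^{ij}\big((\Delta u)_{ij}-\Delta(u_{ij})\big)$, where they cancel by the Ricci identities. Hence $Q(u)=q(\xi,Ju)$, where $Ju=(u,\nabla u,\nabla^2u,\nabla^3u)$, and $q$ is of class $C^2$ because $\Phi\in C^4$. It follows that
\[
Q(u)=P_u(u-1),\qquad P_u\f:=\int_0^1q_J\big(\xi,J(1+s(u-1))\big)\cdot J\f\,ds.
\]
Here $P_u$ is a linear operator of order three which commutes with $G$, and $P_1=0$. With $u=1+t\f$, define
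\begin{equation}
T(\f,t)=A^{-1}L_u^{-1}\big\{P_u\f+tL_1(\psi(x_u)-1)\big\}.
\end{equation}

The coefficients of $L_u$ and $P_u$, and the function $L_1(\psi(x_u)-1)$, depend continuously in $C^1$ on $u\in\Omega$. For $\abs u_4\le N$ they are bounded in $C^1$, and $L_u$ is uniformly elliptic. So the linear theory gives the continuity of $T$ and (iii). Property (i) follows from $P_1=0$. If $T(\f,t)=\f$, we apply $tL_uA$ and obtain
\[
L_uA(u-1)=Q(u)+t^2L_1(\psi(x_u)-1).
\]
By \eqref{Q} this says $L_1(\mc F(u)-\psi_t(x_u))=0$. As $L_1$ is injective, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $T(\f,t)=\f$ with $t>0$. Corollary~\ref{apriori} applies to $u=1+t\f$ and gives $\abs u_4\le C$ and $\abs\f_0\le C$. By (iii) and interpolation,
\[
\abs\f_{4,\al}\le C(1+\abs\f_4)\le\tfrac12\abs\f_{4,\al}+C.
\]
We can therefore fix $R>2$ such that $\abs\f_4\le R-2$ for all such pairs $(\f,t)$.

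For $\f\in E$ let $m(\f)$ be the least $m\ge0$ with $\f\ge-m$ and $b(\f)\ge-m\s$. This is a continuous function of $\f$, and for $t\ge0$ we have $1+t\f\in\Omega$ if and only if $t\,m(\f)\le1-\e$. Set
\begin{equation}\label{tau}
\tau(\f)=\min\Big\{1,\ \frac{1-\e}{m(\f)},\ \max(R-\abs\f_4,0)\Big\},
\end{equation}
the second entry being $\infty$ if $m(\f)=0$. The map $\f\mapsto T(\f,\tau(\f))$ is defined and continuous on all of $E$. By (i) it vanishes for $\abs\f_4\ge R$. By (iii) its image is therefore bounded in $C^{4,\al}$, hence relatively compact in $E$. Schauder's theorem provides a fixed point $\f$.

Let $t=\tau(\f)$. If $t=0$, then $\f=0$ by (i), whereas $\tau(0)=1$. So $t>0$, and $u=1+t\f$ solves \eqref{pde}. Corollary~\ref{apriori} gives $t\,m(\f)\le1-2\e$, and the choice of $R$ gives $R-\abs\f_4\ge2$. Thus the second and third entries in \eqref{tau} exceed $t$, and we conclude that $t=1$.

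We have found an admissible, invariant $u$ for which $M(u)$ satisfies $\Phi=\psi$, that is, $\tilde F=1/f$. The formula for $T$ does not involve $\al$, so $u\in C^{4,\al}$ for every $0<\al<1$. Put
\[
M^*=M(u),\qquad M=\rho M(u^*).
\]
By Lemma~\ref{polar} these hypersurfaces are invariant, strictly convex, of class $C^{4,\al}$ and polar to each other. At the point of $M$ with exterior normal $x\in M^*$,
\[
F|_M=F(\ka_1^{-1},\dots,\ka_n^{-1})=1/\tilde F(\ka)=f(x),
\]
where $\ka$ denotes the curvatures of $M^*$ at $x$. This proves \eqref{dual}. Finally, \eqref{position} follows from \eqref{body} applied to $u$ and $u^*$.
\end{proof}

\end{document}
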